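# The stringy motivic volume of horospherical varieties without arc spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batyrev and Moreau expressed the stringy motivic volume of a $\mathbb Q$-Gorenstein horospherical variety as a sum over the lattice points of its colored fan, by integrating over the arc space. We derive their formula in full generality from the divisor of one differential form and a geometric series. We also give a short proof of their smoothness criterion, using neither the classification of root systems nor the known list of smooth horospherical varieties.

## Introduction

All varieties and groups are defined over $\mathbb C$.

A homogeneous space $G/H$ of a connected reductive group is *horospherical* when $H$ contains a maximal unipotent subgroup. It is then a principal bundle over the flag variety $G/P$, where $P=N_G(H)$, and its structure group $T=P/H$ is a torus. Let $r=\dim T$. The normal equivariant embeddings $X$ of $G/H$ correspond to colored fans $\Sigma$ in $N_{\mathbb R}$, where $N$ is a lattice of rank $r$. If $X$ is $\mathbb Q$-Gorenstein, its canonical divisor determines a piecewise linear function $\omega_X$ on the support $|\Sigma|$.

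The main theorem of Batyrev and Moreau [BM13, Theorem 4.3] computes the stringy motivic volume of every such $X$:

$$\mathcal E_{\rm st}(X)=[G/H]\sum_{n\in|\Sigma|\cap N}\mathbb L^{\omega_X(n)}. \tag{1}$$

They write the left side as a motivic integral on a toroidal resolution and discard a set of arcs of measure zero. They then classify the $G(\mathbb C[[t]])$-orbits of the remaining arcs, using theorems of Ishii and of Luna–Vust or Gaitsgory–Nadler. Finally, after a reduction to cones of dimension $r$, they integrate over each orbit. Langlois, Pech and Raibaut [LPR15] follow the same plan in complexity one.

We prove (1) on the same resolution with none of these steps (Theorem 3.3). Beyond what is needed to state (1), the proof uses only the standard construction of the resolution and basic facts on flag varieties and smooth toric varieties. The canonical divisor, the discrepancies and log-terminality are derived along the way.

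The method has clear precedents. Summation over the strata of a resolution is Batyrev's proof in the toric case [Ba98, Theorem 4.3]. Batyrev and Moreau use it to check (1) for one quadric [BM13, Example 4.6]. They use it again for Poincaré polynomials of wonderful varieties in [BM16, §1.5], where a stringy formula for spherical varieties is announced. The canonical divisor and log-terminality are due to Brion [Br93]. The discrepancies appear in [BM13, Proposition 4.2], and our pullback argument is essentially that of [Pa17, Lemma 5.3]. Our contribution to (1) is to turn these ideas into a short and complete proof. We know of no earlier written proof of (1) that avoids arcs.

We also reprove the second result of [BM13]: a locally factorial $X$ with projective closed orbits satisfies $e_{\rm st}(X)\ge e(X)$, with equality exactly when $X$ is smooth. The original proof treats the equality case type by type and compares the outcome with the smoothness criterion of Pauer, Pasquier and Timashev. Here $e_{\rm st}(X)/e(X)$ is written as a product of factors greater than $1$. When the product is empty, Weyl's dimension formula shows that $X$ is a bundle of affine spaces over a flag variety.

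The reason for (1) is the following. Each boundary stratum $D^0$ of codimension $k$ in the resolution is a torus bundle of rank $r-k$ over $G/P$, so that

$$[D^0]\,(\mathbb L-1)^k=[G/H].$$

Thus $[G/H]$ factors out of the finite sum defining $\mathcal E_{\rm st}(X)$. What remains of each term is the generating series of the lattice points in the relative interior of one cone.

Sections 1 and 2 fix definitions and recall standard facts. Section 3 contains the whole proof of (1). Section 4 treats the smoothness criterion, and Section 5 gives examples and remarks.

## 1. Stringy motivic volumes

Write $[V]$ for the class of a variety $V$ in the Grothendieck ring $K_0({\rm Var}_{\mathbb C})$, $e(V)$ for its Euler number, and $\mathbb L=[\mathbb A^1]$. We work in the dimensional completion of $K_0({\rm Var}_{\mathbb C})[\mathbb L^{-1}]$, with a suitable root of $\mathbb L$ adjoined. For rational $a>0$ we then have

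$$\frac1{\mathbb L^{a}-1}=\sum_{j\ge1}\mathbb L^{-ja}. \tag{2}$$

Let $X$ be a normal $\mathbb Q$-Gorenstein variety and $f:X'\to X$ a proper birational morphism with $X'$ smooth. Let $D_1,\dots,D_l$ be the components of a simple normal crossings divisor containing the exceptional locus. Define $K_X$ and $K_{X'}$ by the same rational form of top degree, and write

$$K_{X'}-f^*K_X=\sum_{i=1}^l\nu_iD_i .$$

The variety $X$ is *log-terminal* if all $\nu_i>-1$. For $A\subseteq\{1,\dots,l\}$, let $D_A^0$ be the set of points of $X'$ which lie on $D_i$ exactly for $i\in A$.

**Definition 1.1.** The *stringy motivic volume* and the *stringy Euler number* of a log-terminal variety $X$ are

$$\mathcal E_{\rm st}(X)=\sum_A[D_A^0]\prod_{i\in A}\frac{\mathbb L-1}{\mathbb L^{\nu_i+1}-1},\qquad e_{\rm st}(X)=\sum_A e(D_A^0)\prod_{i\in A}\frac1{\nu_i+1}.$$

Replacing classes by $E$-polynomials and $\mathbb L$ by $uv$ gives the *stringy $E$-function*.

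These notions do not depend on the resolution ([Ba98, Theorem 3.4 and Appendix]; see also [BG16, §2]). This general fact is usually proved by motivic integration. We need it only for the invariants to be well defined. In particular, $e_{\rm st}(X)=e(X)$ for smooth $X$.

## 2. Horospherical varieties

The facts in this section are standard; see [K91], [Pa08] and [Ti11].

Fix opposite Borel subgroups $B$ and $B^-$, and let $S$ be the set of simple roots of $B$. For $K\subseteq S$, let $P_K\supseteq B^-$ be the corresponding parabolic subgroup, $W_K$ its Weyl group, and $\rho_K$ the half sum of the positive roots spanned by $K$. After conjugation, $H$ contains the unipotent radical of $B^-$. Then $P=P_I$ for some $I\subseteq S$. Let $\phi:G/H\to G/P$ be the projection.

The open $B$-orbit $U_0\subseteq G/P$ is an affine space. The components $\Gamma_\alpha$ of its complement, indexed by $\alpha\in S\smallsetminus I$, form a basis of ${\rm Pic}(G/P)$, and

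$$-K_{G/P}\sim\sum_{\alpha\in S\smallsetminus I}a_\alpha\Gamma_\alpha,\qquad a_\alpha=\langle2\rho_S-2\rho_I,\check\alpha\rangle=2-\langle 2\rho_I,\check\alpha\rangle\ge2. \tag{3}$$

Let $M$ be the lattice of weights of $B$-eigenvectors in $\mathbb C(G/H)$, and $N$ its dual. Denote by $\chi^m$ the eigenvector of weight $m$ with value $1$ at the base point. Its restriction to $T=P/H$ is a character $t\mapsto t^m$, and this identifies $M$ with the character lattice of $T$. For the right action of $T$ on $G/H$,

$$\chi^m(xt)=\chi^m(x)\,t^m. \tag{4}$$

Let $X$ be a $G/H$-embedding. A $B$-stable prime divisor $D\subset X$ is either $G$-stable or one of the *colors* $\Delta_\alpha=\overline{\phi^{-1}(\Gamma_\alpha)}$. Put $a_D=1$ in the first case and $a_D=a_\alpha$ in the second. Define $\varrho_D\in N$ by

$$\langle m,\varrho_D\rangle={\rm ord}_D\,\chi^m .$$

For $D=\Delta_\alpha$ this vector is $\varrho_\alpha=\check\alpha|_M$. For $\beta\in I$ one has $\check\beta|_M=0$.

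For a $G$-orbit $Z\subseteq X$, let $\sigma_Z$ be the cone generated by the $\varrho_D$ with $D\supseteq Z$, and let $\mathcal F_Z=\{\alpha\mid\Delta_\alpha\supseteq Z\}$. The pairs $(\sigma_Z,\mathcal F_Z)$ form the *colored fan* $\Sigma$, and the cones $\sigma_Z$ form an ordinary fan. Let $X_Z$ be the open union of the orbits whose closure contains $Z$. One calls $X$ *simple* if it has only one closed orbit.

Choose a subdivision $\Sigma'$ of this ordinary fan into cones generated by parts of bases of $N$. Let $Y$ be the smooth toric $T$-variety with fan $\Sigma'$, and $O_\tau\simeq(\mathbb C^*)^{r-\dim\tau}$ the orbit of $\tau\in\Sigma'$. Put

$$X'=G\times_PY .$$

This is the $G/H$-embedding with fan $\Sigma'$ and no colors. The Luna–Vust description of morphisms [K91, Theorems 4.1 and 4.2] gives the following.

**Proposition 2.1.** *The identity of $G/H$ extends to a proper $G$-morphism $f:X'\to X$. If $\tau\subseteq\sigma_Z$, then $f$ maps the orbit $G\times_PO_\tau$ into $X_Z$.*

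Local sections of $G\to G/P$ cover $X'$ by charts $V\times Y$, with $V$ open in $G/P$. Hence $X'$ is smooth and $X'\smallsetminus G/H$ is a simple normal crossings divisor. Its components $D_1,\dots,D_l$ correspond to the primitive generators $e_1,\dots,e_l$ of the rays of $\Sigma'$, and $\varrho_{D_i}=e_i$. We apply Definition 1.1 to these data.

**Remark 2.2.** In [BM13] the exceptional locus is required to be a divisor, and only its components are listed. This makes no difference. The requirement can be met by refining $\Sigma'$, namely by blowing up the exceptional components of higher codimension, which are orbit closures [Pa17, Remark 3.5]. A non-exceptional $D_i$ has $\nu_i=0$ and contributes the factor $1$, so listing it only cuts strata into pieces.

## 3. The stringy motivic volume of horospherical varieties

Choose a nowhere vanishing form $\eta$ of top degree on the affine space $U_0$, and a basis $m_1,\dots,m_r$ of $M$. Let $K_X$ and $K_{X'}$ be the divisors of the rational form

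$$\theta=\phi^*\eta\wedge\frac{d\chi^{m_1}}{\chi^{m_1}}\wedge\dots\wedge\frac{d\chi^{m_r}}{\chi^{m_r}} .$$

**Lemma 3.1.** *On both $X'$ and $X$, the divisor of $\theta$ is $-\sum_Da_DD$, where $D$ runs over the $B$-stable prime divisors.*

*Proof.* The divisor of $\eta$ on $G/P$ is canonical and supported on the $\Gamma_\alpha$. These form a basis of the Picard group, so it equals $-\sum a_\alpha\Gamma_\alpha$ by (3).

On a chart $V\times Y$, formula (4) gives $\chi^{m_j}=g_j\,t^{m_j}$ with $g_j\in\mathbb C(V)^*$. Since $\eta$ has top degree on $V$, we have $\eta\wedge dg_j=0$. Therefore

$$\theta=\eta\wedge\Big(\frac{dt^{m_1}}{t^{m_1}}\wedge\dots\wedge\frac{dt^{m_r}}{t^{m_r}}\Big).$$

The form in parentheses is the invariant volume form of $T$, which has a simple pole along each boundary divisor of $Y$. This proves the claim on $X'$. As $X$ is normal and $f$ is proper and birational, $K_X=f_*K_{X'}$, and the claim on $X$ follows. ∎

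Assume from now on that $X$ is $\mathbb Q$-Gorenstein. By Brion's Cartier criterion ([Br89, Proposition 3.1]; see [Pa17, Proposition 4.2]), this means that there is a function $\omega_X:|\Sigma|\to\mathbb R$, linear on each cone, such that

$$\omega_X(\varrho_D)=-a_D\quad\text{for every $B$-stable prime divisor $D\subset X$ containing a $G$-orbit.} \tag{5}$$

This is the function in (1). The vectors in (5) generate the cones of $\Sigma$, so $\omega_X$ is rational on lattice points and negative away from $0$.

**Proposition 3.2.** *One has $\nu_i+1=-\omega_X(e_i)$ for all $i$. In particular, $X$ is log-terminal.*

*Proof.* Choose an orbit $Z\subseteq X$ with $e_i\in\sigma_Z$. By Proposition 2.1, the closed $G$-stable set $f(D_i)$ meets $X_Z$, so it contains $Z$.

Choose $k\ge1$ and $m\in M$ such that $kK_X$ is Cartier and $k\omega_X=m$ on $\sigma_Z$. Consider the $B$-stable Cartier divisor

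$$F=kK_X-{\rm div}\,\chi^m .$$

By Lemma 3.1 and (5), no component of $F$ contains $Z$. So the support of $F$ does not contain $f(D_i)$, and $D_i$ does not occur in $f^*F$. The coefficient of $D_i$ in $f^*K_X$ is therefore $\langle m,e_i\rangle/k=\omega_X(e_i)$. Its coefficient in $K_{X'}$ is $-1$ by Lemma 3.1. Thus $\nu_i=-1-\omega_X(e_i)>-1$. ∎

**Theorem 3.3** (Batyrev–Moreau). *Let $X$ be any $\mathbb Q$-Gorenstein horospherical $G/H$-embedding, with colored fan $\Sigma$. Then*

$$\mathcal E_{\rm st}(X)=[G/H]\sum_{n\in|\Sigma|\cap N}\mathbb L^{\omega_X(n)} .$$

*Proof.* The stratum $D_A^0$ is empty unless the $e_i$ with $i\in A$ are the ray generators of a cone $\tau\in\Sigma'$. In that case it is $G\times_PO_\tau$, a Zariski locally trivial bundle over $G/P$ with fiber $(\mathbb C^*)^{r-|A|}$. Hence

$$[D_A^0]\,(\mathbb L-1)^{|A|}=[G/P]\,(\mathbb L-1)^r=[G/H]. \tag{6}$$

Definition 1.1, Proposition 3.2 and (2) now give

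$$\mathcal E_{\rm st}(X)=[G/H]\sum_{\tau\in\Sigma'}\ \prod_{e_i\in\tau}\frac1{\mathbb L^{-\omega_X(e_i)}-1}=[G/H]\sum_{\tau\in\Sigma'}\ \prod_{e_i\in\tau}\ \sum_{j\ge1}\mathbb L^{\omega_X(je_i)} .$$

The $e_i\in\tau$ are part of a basis of $N$. So the sums $\sum_{e_i\in\tau}j_ie_i$ with integers $j_i\ge1$ list each lattice point of the relative interior $\tau^\circ$ exactly once. Since $\omega_X$ is linear on $\tau$, the product attached to $\tau$ equals $\sum_{n\in\tau^\circ\cap N}\mathbb L^{\omega_X(n)}$. The sets $\tau^\circ$ partition $|\Sigma|$, and the theorem follows. ∎

Taking $E$-polynomials gives $E_{\rm st}(X;u,v)=E(G/H;u,v)\sum_{n\in|\Sigma|\cap N}(uv)^{\omega_X(n)}$.

## 4. Smoothness criterion

We now turn to [BM13, Theorem 5.3].

**Theorem 4.1** (Batyrev–Moreau). *Let $X$ be a simple locally factorial horospherical $G/H$-embedding whose maximal colored cone $(\sigma,\mathcal F)$ has dimension $r$. Then $e_{\rm st}(X)\ge e(X)$, with equality if and only if $X$ is smooth.*

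Local factoriality means that the vectors $\varrho_D$, for $D$ containing the closed orbit, are distinct and form a basis $e_1,\dots,e_r$ of $N$ [Pa17, Proposition 3.3]. Let $u_1,\dots,u_r$ be the dual basis of $M$. Put $J=I\cup\mathcal F$. Let $L$ be the Levi subgroup of $P_J$ containing $B\cap B^-$, and $V(m)$ the simple $L$-module of highest weight $m$.

For $K\subseteq S$, let $\Phi_K$ be the set of positive coroots spanned by the $\check\beta$ with $\beta\in K$. The height of a coroot $c$ is ${\rm ht}\,c=\langle\rho_S,c\rangle$. We use two classical formulas:

$$|W_K|=\prod_{c\in\Phi_K}\Big(1+\frac1{{\rm ht}\,c}\Big),\qquad\dim V(m)=\prod_{c\in\Phi_J}\Big(1+\frac{\langle m,c\rangle}{{\rm ht}\,c}\Big). \tag{7}$$

The first is the Kostant–Macdonald formula for the dual root system ([Ma72]; see [St98] for an elementary proof). The second is Weyl's dimension formula.

**Lemma 4.2.** *For $\alpha\in S\smallsetminus I$, the set $\check\alpha+\sum_{\beta\in I}\mathbb Z\check\beta$ contains a coroot of each height $1,\dots,a_\alpha-1$.*

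*Proof.* The longest element $w$ of $W_I$ is an involution, and $w\rho_S=\rho_S-2\rho_I$. (For this familiar link with the anticanonical weight, see for instance [Ste19, Lemma 3.4].) Hence

$${\rm ht}(w\check\alpha)=\langle\rho_S-2\rho_I,\check\alpha\rangle=a_\alpha-1 .$$

Write $w$ as a product of reflections $s_\beta$ with $\beta\in I$, and apply them to $\check\alpha$ one at a time. Root strings are unbroken, so we can pass from $c$ to $s_\beta c$ through coroots, in steps of $\pm\check\beta$. This gives a path of coroots from $\check\alpha$ to $w\check\alpha$ inside the given set. Each step changes the height by $\pm1$, so all heights from $1$ to $a_\alpha-1$ occur. ∎

For each $\alpha\in\mathcal F$, choose one such coroot of each height $1,\dots,a_\alpha-1$, and call the resulting set $\Psi_\alpha$. The sets $\Psi_\alpha$ are disjoint subsets of $\Phi_J\smallsetminus\Phi_I$. Let $\Psi$ be the complement of their union in $\Phi_J\smallsetminus\Phi_I$. By telescoping,

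$$\prod_{c\in\Psi_\alpha}\Big(1+\frac1{{\rm ht}\,c}\Big)=\frac21\cdot\frac32\cdots\frac{a_\alpha}{a_\alpha-1}=a_\alpha . \tag{8}$$

The next lemma is a case of the known structure of simple horospherical varieties (see [Ti11, §28]). We include a proof.

**Lemma 4.3.** *One has $X\simeq G\times_{P_J}C$, where $C$ is a closed cone in the vector space $\bigoplus_{i=1}^rV(u_i)^*$ and $\dim C=r+|\Phi_J\smallsetminus\Phi_I|$.*

*Proof.* Every color containing an orbit of $X$ dominates $G/P_J$. So the projection $G/H\to G/P_J$ extends to $X$ [K91, Theorem 4.1]. Thus $X=G\times_{P_J}C$, where the fiber $C$ contains $P_J/H$ as a dense open subset. This gives its dimension.

The preimage of the open $B$-orbit of $G/P_J$ is $X_0=X\smallsetminus\bigcup_{\alpha\notin J}\Delta_\alpha$. This is the complement of the $B$-stable prime divisors not containing the closed orbit, so it is affine [K91, Theorem 2.1]. Also $X_0\simeq R\times C$, where $R\subseteq B$ is the unipotent radical of the parabolic subgroup opposite to $P_J$. Hence $C$ is affine and $\mathbb C[C]=\mathbb C[X_0]^R$.

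Up to scalars, the highest weight vectors of the $L$-module $\mathbb C[C]$ are therefore the $\chi^m$ regular on $X_0$. These are the ones with $\langle m,e_i\rangle\ge0$ for all $i$, that is, the monomials in the $\chi^{u_i}$. The submodules $V(u_i)$ thus generate an $L$-stable subalgebra containing all highest weight vectors, which must be $\mathbb C[C]$. This gives the closed embedding.

The right action of $T$ on $P_J/H$ commutes with $L$. By (4), $t\in T$ multiplies all of $V(u_i)$ by $t^{u_i}$. Taking $t^{u_1}=\dots=t^{u_r}$ shows that $P_J/H$, and hence $C$, is stable under homotheties. ∎

**Proposition 4.4.** *One has $e(X)=|W_S|/|W_J|$ and*

$$\frac{e_{\rm st}(X)}{e(X)}=\prod_{c\in\Psi}\Big(1+\frac1{{\rm ht}\,c}\Big).$$

*Proof.* The Bruhat decomposition gives $e(G/P_K)=|W_S|/|W_K|$. A closed cone has Euler number $1$, because the complement of its vertex is a $\mathbb C^*$-bundle. So Lemma 4.3 gives $e(X)=e(G/P_J)=|W_S|/|W_J|$.

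To compute $e_{\rm st}(X)$, let $\Sigma'$ consist of the faces of $\sigma$. The only stratum $G\times_PO_\tau$ with nonzero Euler number is the one with $\tau=\sigma$, which is $G/P_I$. By Proposition 3.2 and (5), $e_{\rm st}(X)=e(G/P_I)/\prod_{\alpha\in\mathcal F}a_\alpha$. Hence

$$\frac{e_{\rm st}(X)}{e(X)}=\frac{|W_J|}{|W_I|\prod_{\alpha\in\mathcal F}a_\alpha},$$

and (7) and (8) give the result. ∎

*Proof of Theorem 4.1.* Proposition 4.4 gives $e_{\rm st}(X)\ge e(X)$, with equality exactly when $\Psi=\varnothing$. If $X$ is smooth, equality holds by Section 1.

Conversely, suppose $\Psi=\varnothing$, so that $\Phi_J$ is the union of $\Phi_I$ and the $\Psi_\alpha$. The weight $u_i$ vanishes on $\Phi_I$. On $\Psi_\alpha$ it takes the constant value $\langle u_i,\varrho_\alpha\rangle$, which is $1$ if $e_i=\varrho_\alpha$ and $0$ otherwise. By (7) and (8), $\dim V(u_i)=a_\alpha$ if $e_i=\varrho_\alpha$ with $\alpha\in\mathcal F$, and $\dim V(u_i)=1$ for the other $i$. Therefore

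$$\sum_{i=1}^r\dim V(u_i)=r+\sum_{\alpha\in\mathcal F}(a_\alpha-1)=r+|\Phi_J\smallsetminus\Phi_I|=\dim C .$$

So $C$ is the whole vector space, and $X=G\times_{P_J}C$ is smooth. ∎

**Remark 4.5.** The theorem extends to every locally factorial $X$ whose closed orbits are projective, that is, whose maximal cones have dimension $r$. Each orbit of $X$ or $X'$ is a torus bundle over a flag variety, so its Euler number is zero unless it is projective. Hence $e(X)=\sum_Ze(X_Z)$ and $e_{\rm st}(X)=\sum_Ze_{\rm st}(X_Z)$, where $Z$ runs over the closed orbits. These $X_Z$ cover $X$, and Theorem 4.1 applies to each.

## 5. Some examples and remarks

**Example 5.1.** Let $G=SL_3$, let $H$ be a maximal unipotent subgroup, and let $X$ be the affine closure of $G/H$, a quadric of dimension $5$. Here $I=\varnothing$, $\mathcal F=\{\beta_1,\beta_2\}$ and $a_{\beta_1}=a_{\beta_2}=2$. Theorem 3.3 gives

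$$\mathcal E_{\rm st}(X)=\frac{(\mathbb L^2-1)(\mathbb L^3-1)}{(1-\mathbb L^{-2})^2}=\frac{\mathbb L^4(\mathbb L^2+\mathbb L+1)}{\mathbb L+1}.$$

The set $\Psi$ consists of $\check\beta_1+\check\beta_2$, so $e_{\rm st}(X)/e(X)=3/2$.

**Example 5.2.** For the affine cone over the Grassmannian $G(2,5)$, with $G=SL_4$, one has $I=\{\beta_3\}$ and $\mathcal F=\{\beta_1,\beta_2\}$. Then $\Psi_{\beta_1}=\{\check\beta_1\}$ and $\Psi_{\beta_2}=\{\check\beta_2,\check\beta_2+\check\beta_3\}$. The two coroots in $\Psi$ have heights $2$ and $3$, so $e_{\rm st}(X)/e(X)=\frac32\cdot\frac43=2$.

Both computations agree with [BM13, Examples 4.6, 5.4 and 5.5].

**Remark 5.3.** The proof of Theorem 4.1 shows that $\sum_{\alpha\in\mathcal F}(a_\alpha-1)\le\dim P_J/P_I$, with equality exactly when $X$ is smooth. A numerical criterion of this kind for all spherical varieties is proved in [GHP26], using the classification of multiplicity free spaces.

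**Remark 5.4.** Identity (6) is special to the horospherical case. For a wonderful variety, its left side is the class of $G/H'$, where $H'$ is a satellite of $H$ depending on the stratum [BM16, §1.5]. The extension of Theorem 4.1 to spherical varieties, proposed in [BM13, Conjecture 6.7], is not addressed here.
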